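\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\lrb}[1]{\llbracket #1 \rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\qbit}{\mathbf{qbit}}
\newcommand{\bit}{\mathbf{bit}}
\newcommand{\Nat}{\mathbf{Nat}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{Quantum Programming with Inductive Datatypes: Definability Depends Only on the Support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Definability Depends Only on the Support}
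\institute{}
\maketitle

\begin{abstract}
P\'echoux, Perdrix, Rennela and Zamdzhiev interpreted the quantum programming
language QPL with inductive datatypes in W*-algebras, and proved that the
denotation of a program is the sum over its terminating runs. We complete this
big-step invariance theorem to an equivalence. At all types, a map of the model
is the denotation of a program if and only if the linear spans of its Kraus
operators can be enumerated over a finitely generated field. Nothing is
required of the probabilities, which may be noncomputable and arbitrarily
small. In fact, a single program with two adjustable phase angles defines,
without error, all maps with a given such support. We prove that two is the
optimal number of parameters, and that for almost every family of coins no
defining program has a big-step sum that converges at a fixed polynomial rate.
\end{abstract}

\section{Introduction}

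A denotational semantics describes each quantum program by a physical process,
and an adequacy theorem guarantees that the description is accurate. The
opposite question is which processes are described by programs. It asks what a
finite program text can do \emph{exactly}, and its answer tells us how much of
the model is computationally meaningful.

We study this question for Selinger's language QPL~\cite{qpl}, as extended with
inductive datatypes by P\'echoux, Perdrix, Rennela and Zamdzhiev~\cite{pprz}.
Their main theorem, \emph{big-step invariance}, expresses the denotation of a
program as the sum over its terminating runs. It does not say which maps are
such sums. At finite types all of them are~\cite{qpl}. At inductive types a map
consists of infinitely many independent complex matrices, while a program still
contains only finitely many gates.

Our main result determines these sums at all types
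(Theorem~\ref{thm:main}). The \emph{support} of a map is the family of linear
spans of its Kraus operators. It records which transitions are possible and
forgets how likely they are. We show that a map is definable if and only if its
support is spanned by a computable family of matrices over a finitely generated
field. Thus big-step invariance restricts the support of a denotation, and there
is no other restriction. For instance, every map becomes exactly definable once
an arbitrarily small amount of noise of full support is added to it.

The construction is uniform. Once the support is fixed, one program text
suffices, and all remaining information is carried by the angles of two phase
gates (Theorem~\ref{thm:two}). It is well known that an angle can store
infinitely many bits~\cite{adh}. However, the bits can only be read with some
probability of error, and a misreading may disturb a quantum input beyond
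repair. Our program therefore never reads the angles. They enter only through
the amplitudes of a sequence of weak measurements, whose total weights we
control exactly.

Finally, we establish two limits. One parameter does not suffice, whatever
finite set of gates is available to begin with (Theorem~\ref{thm:optimal}).
Moreover, the slow convergence of our programs cannot be avoided
(Theorem~\ref{thm:slow}).

\section{Syntax of QPL}

We use the language of~\cite{pprz} without change and recall what we need. Its
types and terms are:
\begin{align*}
A,B ::={}& X \mid I \mid \qbit \mid A+B \mid A\otimes B \mid \mu X.A\\
M,N ::={}& \textbf{new unit}\ u \mid \textbf{new qbit}\ q \mid \textbf{discard}\ x \mid y=\textbf{copy}\ x \mid b=\textbf{measure}\ q\\
 \mid{}& q_1,\dots,q_n \mathrel{*}= S \mid \textbf{skip} \mid M;N \mid \textbf{while}\ b\ \textbf{do}\ M \mid y=\textbf{left}\ x \mid y=\textbf{right}\ x\\
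 \mid{}& \textbf{case}\ y\ \textbf{of}\ \{\textbf{left}\ x_1\to M \mid \textbf{right}\ x_2\to N\} \mid x=(x_1,x_2) \mid (x_1,x_2)=x\\
 \mid{}& y=\textbf{fold}\ x \mid y=\textbf{unfold}\ x \mid \textbf{proc}\ f::x:A\to y:B\ \{M\} \mid y=f(x).
\end{align*}
The \emph{gate} $S$ may be any unitary matrix on $n$ qubits. Every variable may
be discarded, but only variables of \emph{classical} types, which do not mention
$\qbit$, may be copied. We put $\bit=I+I$ and $\Nat=\mu X.I+X$. From now on $A$
and $B$ are closed types.

A \emph{procedure store} $\Omega$ is a list of procedure definitions, each of
which may call itself and its predecessors. A \emph{program} $\PP:A\to B$
consists of a well-formed store $\Pi\vdash\Omega$ and a term
$\Pi\vdash\langle x:A\rangle\ M\ \langle y:B\rangle$. The \emph{field of $\PP$}
is the subfield of $\mathbb C$ generated by the entries of its finitely many
gates.

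For $|z|=1$, the \emph{phase gate} $\Ph(z)$ is $\mathrm{diag}(1,z)$. Let
$\zeta=e^{\ii\pi/4}$. The \emph{Clifford+$T$ gates} are the Hadamard gate $H$,
the gate $T=\Ph(\zeta)$ and CNOT.

\section{Operational Semantics of QPL}\label{sec:operational}

\paragraph{Values and shapes.}
Values are built from $*$ and from \emph{qubit pointers} $1,2,\dots$ by
injections, pairing and folding, with no pointer occurring twice. A
\emph{shape} of $A$ is a value $s$ of type $A$ whose pointers, read from left to
right, are $1,\dots,n$. We write $|s|=n$. The shapes of $A$ form a decidable set
$\Sh(A)$, and every value arises from a unique shape by renumbering its
pointers. For example, the shapes of $\Nat$ are the numerals, and the type of
lists of qubits has one shape for each length.

\paragraph{Configurations.}
A configuration $(M\mid V\mid\Omega\mid\rho)$ consists of a term, an assignment
of values to its input variables, a procedure store, and a density matrix of
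trace at most one whose qubits correspond to the pointers in $V$. It is
\emph{terminal} if $M=\textbf{skip}$. A \emph{run} is a reduction sequence $r$
that ends in a terminal configuration $\mathrm{End}(r)$.

Four kinds of reduction step affect $\rho$. They adjoin a qubit in state
$\ket0$, apply a gate, trace out discarded qubits, or measure a qubit. A
measurement has two reducts, obtained by applying $\bra0$ or $\bra1$ to that
qubit. They are not normalised, and both count as reducts even when one is zero.
No rule inspects the entries of $\rho$. Hence, once a way of choosing fresh
names is fixed, the runs from a configuration can be enumerated from $M$, $V$
and $\Omega$ alone.

\section{W*-algebras}

\paragraph{Categorical structure.}
As in~\cite{pprz}, let $\CC$ be the opposite of the category of W*-algebras and
normal completely positive subunital maps. Let $\VV$ be its subcategory given by
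the normal unital $*$-homomorphisms. The category $\VV$ is cocomplete and
monoidal closed, and its coproducts are the $\ell^\infty$-direct
sums~\cite{kornell}. The homsets of $\CC$ are ordered by putting $f\le g$ when
$g-f$ is completely positive.

\paragraph{Blocks.}
Let $\HH_n=(\mathbb C^2)^{\otimes n}$ and let $\mathcal M_n$ be the algebra of
operators on $\HH_n$. By normality, a morphism
$f:\bigoplus_s\mathcal M_{|s|}\to\bigoplus_t\mathcal M_{|t|}$ of $\CC$ is the
same thing as a family of completely positive \emph{blocks}
$f_{st}:\mathcal M_{|s|}\to\mathcal M_{|t|}$ such that
\[ \sum_t \tr\, f_{st}(\rho)\le\tr\,\rho \qquad\text{for all $s$ and all $\rho\ge0$.} \]
We always write blocks in the Schr\"odinger picture. The order and suprema of
chains are computed blockwise.

\paragraph{Supports.}
For a matrix $L$, let $\Ad(L)(\rho)=L\rho L^\dagger$. The matrices
$\HH_m\to\HH_n$ form a Hilbert space under the trace inner product. By Choi's
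theorem~\cite{choi}, there is a linear bijection $J$ that identifies the
completely positive maps $\mathcal M_m\to\mathcal M_n$ with the positive
operators on this space and satisfies $J(\Ad(L))=\ket L\bra L$. The
\emph{support} $\supp\,\Phi$ is the range of $J(\Phi)$. The kernel of a sum of
positive operators is the intersection of their kernels, so
\begin{equation}\label{eq:span}
\Phi=\sum_i\Ad(L_i)\quad\text{implies}\quad \supp\,\Phi=\mathrm{span}\{L_i\}.
\end{equation}
The support of a morphism $f$ is the family $(\supp\,f_{st})_{s,t}$. We call $f$
\emph{faithful} if every $J(f_{st})$ is invertible.

\paragraph{Computable families.}
Let $K=\Q(\gamma_1,\dots,\gamma_l)$ be a finitely generated subfield of
$\mathbb C$. We name an element $p(\gamma)/q(\gamma)$ of $K$ by the pair of
integer polynomials $p,q$. A family of elements, matrices or polynomials over
$K$ is \emph{computable} if some algorithm outputs names for it. The generators
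need not be computable numbers. The notion does not depend on the generators and
is preserved when $K$ is enlarged.

It is decidable whether a name denotes zero. Indeed, the rational polynomials
vanishing at $\gamma$ form a finitely generated ideal, and membership in such an
ideal is decidable~\cite{clo}.

\section{Denotational Semantics of QPL}

\subsection{Interpretation of types}

In~\cite{pprz}, open types are interpreted as $\omega$-cocontinuous functors on
$\VV$ and $\mu$ by initial algebras. A value $v:A$ with $n$ pointers is
interpreted as a morphism $\lrb v:\mathcal M_n\to\lrb A$ of $\VV$. We need the
following concrete description.

\begin{lemma}\label{lem:shapes}
$\lrb A\cong\bigoplus_{s\in\Sh(A)}\mathcal M_{|s|}$, with coproduct injections
$\lrb s$.
\end{lemma}
\begin{proof}
Interpret types also in the category of $\N$-graded sets. Here $I$ and $\qbit$
are singletons of degrees $0$ and $1$, sums are disjoint unions, tensors are
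cartesian products with degrees added, and $\mu$ is an initial algebra. A closed
type then denotes its set of shapes, graded by $|s|$.

The functor $Q(S)=\coprod_n\coprod_{s\in S_n}\mathcal M_n$ into $\VV$ is left
adjoint to $W\mapsto(\VV(\mathcal M_n,W))_n$, so it preserves colimits. It
preserves tensors because $\otimes$ preserves coproducts in $\VV$. In both
categories the initial algebras are colimits of $\omega$-chains. By induction on
open types, $Q$ therefore commutes with the two interpretations, up to a natural
isomorphism that respects injections, pairing and folding.
\qed\end{proof}

\begin{definition}
Let $f\in\CC(\lrb A,\lrb B)$. Consider a family $L$ of matrices
$L_{sti}:\HH_{|s|}\to\HH_{|t|}$, indexed by $s\in\Sh(A)$, $t\in\Sh(B)$ and
$i\in\N$. We say that
\begin{itemize}
\item $L$ \emph{sums to} $f$ if $f_{st}=\sum_i\Ad(L_{sti})$ for all $s,t$;
\item $L$ \emph{spans} $f$ if $\supp\,f_{st}=\mathrm{span}\{L_{sti}\mid i\in\N\}$ for all $s,t$.
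\end{itemize}
\end{definition}

\subsection{Interpretation of programs}

A program $\PP:A\to B$ denotes
$\lrb\PP=\lrb M(\lrb\Omega)\in\CC(\lrb A,\lrb B)$, with $\lrb M$ and
$\lrb\Omega$ as in~\cite{pprz}. Morphisms of this form are called
\emph{definable}. A configuration $(M\mid V\mid\Omega\mid\rho)$ denotes the
result of applying $\lrb M(\lrb\Omega)\circ\lrb V$ to the state $\rho$, where
$\lrb V$ arranges the qubits as the pointers prescribe. The following is the
main theorem of~\cite{pprz}.

\begin{theorem}[Big-step Invariance~\cite{pprz}]\label{thm:pprz}
For every well-formed configuration $\mathcal C$,
\[ \lrb{\mathcal C}=\bigvee_{n=0}^\infty\ \sum_{r}\lrb{\mathrm{End}(r)}, \]
where the inner sum ranges over the runs from $\mathcal C$ of length at most $n$.
\end{theorem}

A run $r$ from $(M\mid x=s\mid\Omega\mid\rho)$ ends with a value of some shape
$t(r)$. It acts on $\rho$ by a completely positive map $\Phi_r$, in which we
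include the final reordering of the qubits.

\begin{corollary}\label{cor:runs}
We have $\lrb\PP_{st}=\sum_{t(r)=t}\Phi_r$, summed over the runs on input $s$.
Moreover, some computable family over the field of $\PP$ sums to $\lrb\PP$.
\end{corollary}
\begin{proof}
The equation is Theorem~\ref{thm:pprz}, written in blocks by
Lemma~\ref{lem:shapes}. The runs can be enumerated uniformly in $s$
(\S\ref{sec:operational}). Each $\Phi_r$ is a finite sum of maps $\Ad(L)$, where
$L$ is an explicit product of permutations of qubits and of gates, $\ket0$,
$\bra0$ and $\bra1$, tensored with identities. List these matrices, inserting
zero matrices while waiting for the next one.
\qed\end{proof}

\subsection{The Converse of Big-step Invariance}

Corollary~\ref{cor:runs} appears to constrain both the support of a denotation
and its numerical values. We now show that the second constraint is empty.

\begin{theorem}[Two Angles]\label{thm:two}
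Let $L$ be a computable family over $\Q(\zeta,z_1,\dots,z_k)$, where $|z_j|=1$.
There is a program $\PP_{\alpha,\beta}:A\to B$ with the following properties.
\begin{enumerate}
\item Its gates are the Clifford+$T$ gates, $\Ph(z_j^{\pm1})$,
$\Ph(e^{\pm2\pi\ii\alpha})$ and $\Ph(e^{\pm2\pi\ii\beta})$. Apart from these last
four gates, its text does not depend on $\alpha,\beta\in\mathbb R$.
\item Every $f\in\CC(\lrb A,\lrb B)$ spanned by $L$ equals
$\lrb{\PP_{\alpha,\beta}}$ for some $\alpha,\beta$.
\end{enumerate}
\end{theorem}
\begin{proof}
In Appendix~\ref{app:two}, using Appendix~\ref{app:synthesis}.
\qed\end{proof}

Our main result follows.

\begin{theorem}[Big-step Characterisation]\label{thm:main}
For all closed types $A,B$ and every $f\in\CC(\lrb A,\lrb B)$, the following are
equivalent:
\begin{enumerate}
\item $f$ is definable;
\item some computable family over a finitely generated field sums to $f$;
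\item some computable family over a finitely generated field spans $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary~\ref{cor:runs} gives $(1)\Rightarrow(2)$, and~\eqref{eq:span} gives
$(2)\Rightarrow(3)$. Assume (3). Let $x_1,\dots,x_k$ be the real and imaginary
parts of the generators of the field, and put $z_j=(1+\ii x_j)/(1-\ii x_j)$.
Then $|z_j|=1$ and $x_j=\ii(1-z_j)/(1+z_j)$. The field is therefore contained in
$\Q(\zeta,z_1,\dots,z_k)$, and Theorem~\ref{thm:two} applies.
\qed\end{proof}

\begin{corollary}\label{cor:consequences}
Let $A$ and $B$ be closed types.
\begin{enumerate}
\item Of two morphisms $\lrb A\to\lrb B$ with the same support, either both are
definable or neither is.
\item Every faithful morphism is definable. All of them are defined by one
program with Clifford+$T$ gates and two adjustable angles.
\item If $A$ and $B$ are classical, then $f$ is definable if and only if the set
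$\{(s,t)\mid f_{st}\ne0\}$ is computably enumerable.
\item Every morphism $\lrb A\to\lrb B$ is definable if and only if
$\Sh(A)\times\Sh(B)$ is finite.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (1) is immediate. For (2), apply Theorem~\ref{thm:two} to the family of
matrix units.

At any types, the nonzero blocks of a definable morphism form a computably
enumerable set, by the zero test. For the converse in (3), the blocks are
scalars. Let $L_{sti}$ be $1$ if $(s,t)$ is enumerated within $i$ steps, and $0$
otherwise. This family spans $f$.

If $\Sh(A)\times\Sh(B)$ is finite, then finitely many matrices span any given
$f$, so $f$ is definable. Otherwise, choose an injection $\nu$ of $\Sh(B)$ into
the positive integers. The blocks
$g_{st}(\rho)=2^{-\nu(t)-|t|}\,\tr(\rho)\cdot1$ define a faithful morphism $g$.
Choose a subset of $\Sh(A)\times\Sh(B)$ that is not computably enumerable, and
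replace the blocks of $g$ outside it by zero. The result is not definable.
\qed\end{proof}

With $g$ as in this proof, $(1-\varepsilon)f+\varepsilon g$ is faithful, and
hence definable, for every $f$ and every $\varepsilon\in(0,1)$.

\begin{example}\label{ex:qft}
Consider the morphism from $\Nat\otimes\qbit$ to $\qbit$ that on input $n$
applies $\Ph(e^{\ii\pi/2^n})$, a rotation from the quantum Fourier transform. It
is not definable, because a finitely generated field contains only finitely many
roots of unity. Now let the rotation be skipped with probability
$\varepsilon_n$, for a completely arbitrary sequence $\varepsilon_n\in(0,1)$.
Each block is then supported on the space of diagonal matrices. So this morphism
is definable exactly, with Clifford+$T$ gates and two angles.
\end{example}

\subsection{Optimality and Rate of Convergence}

The number of angles in Theorem~\ref{thm:two} cannot be lowered. This holds over
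every base field, and even if the new parameter may be used in arbitrary gates
together with any numbers algebraic over it.

\begin{theorem}[Optimality]\label{thm:optimal}
For every finitely generated field $K_0\subseteq\mathbb C$, there is a faithful
$f\in\CC(\lrb\Nat,\lrb I)$ such that the gate entries of every program denoting
$f$ generate an extension of $K_0$ of transcendence degree at least two.
\end{theorem}
\begin{proof}
In Appendix~\ref{app:optimal}.
\qed\end{proof}

\begin{remark}
Corollary~\ref{cor:consequences}(3) concerns classical data, but it relies on
interference. Suppose a classical program uses finitely many coins, with
arbitrary real biases in $(0,1)$. A run of length $\ell$ then has probability at
least $c^\ell$, for some rational $c>0$. If the halting probability is positive
on every input, a search for a run gives a computable positive lower bound for
it. In QPL, every sequence in $(0,1]$ is a sequence of halting probabilities,
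however fast it tends to zero.
\end{remark}

It is natural to ask whether the supremum in Theorem~\ref{thm:pprz} can be made
to converge quickly by choosing the program well. For $w\in(0,1)^\N$, let
$c_w\in\CC(\lrb\Nat,\lrb\bit)$ return true with probability $w_m$ on input $m$,
and false otherwise. This morphism is faithful and so definable. For a program
denoting it, the mass missing from the $n$-th big-step sum is the probability of
still running after $n$ steps.

\begin{theorem}[Slow Convergence]\label{thm:slow}
The following holds for almost every $w$ with respect to the product of Lebesgue
measures. For every program denoting $c_w$ and every $a>0$, there are only
finitely many inputs on which the probability of still running after $n$ steps
is $O(n^{-a})$. In particular, the expected running time is infinite on all but
finitely many inputs.
\end{theorem}
\begin{proof}
In Appendix~\ref{app:slow}.
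\qed\end{proof}

\section{Conclusion and Related Work}

Selinger~\cite{qpl} proved that every superoperator between finite types is
definable in QPL. Corollary~\ref{cor:consequences}(4) shows exactly how far that
statement extends. The W*-algebraic semantics originates with Cho~\cite{cho},
and its extension to inductive types and Theorem~\ref{thm:pprz} are due
to~\cite{pprz}. Later work established strong adequacy in the presence of
classical higher-order functions~\cite{vqpl}. Adequacy and full abstraction are
known for quantum lambda calculi~\cite{psv,cdv,ta}. Universality has been proved
for a language with quantum control over finitely many qubits~\cite{bpp}, and
for a continuous-variable language whose primitives already act on
infinite-dimensional spaces~\cite{cv}. To our knowledge, none of these works
determines the definable maps at inductive types.

Exact synthesis over a fixed gate set is studied in~\cite{gs} for circuits, and
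in~\cite{ps,brs} for repeat-until-success protocols. The obstruction in the
first half of Example~\ref{ex:qft} is known for circuit families~\cite{no}.
G\'acs~\cite{gacs} represents semicomputable density matrices as sums of
algebraic pure states, a close relative of condition (2) in
Theorem~\ref{thm:main}. Bernoulli factories~\cite{ko} and their quantum
versions~\cite{djr,jzs} also produce exact outputs from real parameters, and the
advantage of quantum over classical coins in that setting is due
to~\cite{djr}. There the parameter is unknown and the function is given, whereas
we choose the parameters to fit the map. Supports are quantum relations in the
sense of Weaver~\cite{weaver}.

Our proofs borrow several tools. The calculus of Appendix~\ref{app:encodings} is
that of linear combinations of unitaries and block-encodings~\cite{cw,gslw}.
Decomposing a measurement into weak ones is a familiar idea~\cite{ob}. The use
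of $e^{2\pi\ii2^n\alpha}$ to reach the late digits of an angle goes back
to~\cite{adh}. Alternating between two very well approximable numbers is
inspired by Erd\H{o}s's theorem that every real is a sum of two Liouville
numbers~\cite{erdos}.

In summary, we have turned big-step invariance into a characterisation of the
definable maps that mentions only their supports, and we have determined the
number of real parameters it requires. We have not characterised the maps that
need only one parameter, or those definable in finite expected time.

\begin{thebibliography}{99}
\bibitem{adh} Adleman, L.M., DeMarrais, J., Huang, M.D.A.: Quantum computability. SIAM J. Comput. \textbf{26}(5), 1524--1540 (1997)
\bibitem{bpp} Barsse, K., P\'echoux, R., Perdrix, S.: Quantum control and general recursion beyond the unitary case (2025), arXiv:2507.10466
\bibitem{brs} Bocharov, A., Roetteler, M., Svore, K.M.: Efficient synthesis of universal repeat-until-success circuits (2014), arXiv:1404.5320
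\bibitem{cw} Childs, A.M., Wiebe, N.: Hamiltonian simulation using linear combinations of unitary operations. Quantum Inf. Comput. \textbf{12}, 901--924 (2012)
\bibitem{cho} Cho, K.: Semantics for a quantum programming language by operator algebras. New Generation Comput. \textbf{34}, 25--68 (2016)
\bibitem{choi} Choi, M.D.: Completely positive linear maps on complex matrices. Linear Algebra Appl. \textbf{10}, 285--290 (1975)
\bibitem{cdv} Clairambault, P., de Visme, M.: Full abstraction for the quantum lambda-calculus. PACMPL \textbf{4}(POPL) (2020)
\bibitem{clo} Cox, D., Little, J., O'Shea, D.: Ideals, Varieties, and Algorithms. Springer, 4th edn. (2015)
\bibitem{djr} Dale, H., Jennings, D., Rudolph, T.: Provable quantum advantage in randomness processing. Nature Commun. \textbf{6}, 8203 (2015)
\bibitem{erdos} Erd\H{o}s, P.: Representations of real numbers as sums and products of Liouville numbers. Michigan Math. J. \textbf{9}, 59--60 (1962)
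\bibitem{gacs} G\'acs, P.: Quantum algorithmic entropy. J. Phys. A \textbf{34}, 6859--6880 (2001)
\bibitem{gs} Giles, B., Selinger, P.: Exact synthesis of multiqubit Clifford+$T$ circuits. Phys. Rev. A \textbf{87}, 032332 (2013)
\bibitem{gslw} Gily\'en, A., Su, Y., Low, G.H., Wiebe, N.: Quantum singular value transformation and beyond. In: STOC 2019, pp. 193--204 (2019)
\bibitem{vqpl} Jia, X., Kornell, A., Lindenhovius, B., Mislove, M., Zamdzhiev, V.: Semantics for variational quantum programming. PACMPL \textbf{6}(POPL) (2022)
\bibitem{jzs} Jiang, J., Zhang, J., Sun, X.: Quantum-to-quantum Bernoulli factory (2017), arXiv:1712.09817
\bibitem{ko} Keane, M.S., O'Brien, G.L.: A Bernoulli factory. ACM Trans. Model. Comput. Simul. \textbf{4}(2), 213--219 (1994)
\bibitem{kornell} Kornell, A.: Quantum collections. Int. J. Math. \textbf{28}(12), 1750085 (2017)
\bibitem{no} Nishimura, H., Ozawa, M.: Uniformity of quantum circuit families for error-free algorithms. Theor. Comput. Sci. \textbf{332}, 487--496 (2005)
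\bibitem{ob} Oreshkov, O., Brun, T.A.: Weak measurements are universal. Phys. Rev. Lett. \textbf{95}, 110409 (2005)
\bibitem{ps} Paetznick, A., Svore, K.M.: Repeat-until-success: non-deterministic decomposition of single-qubit unitaries (2013), arXiv:1311.1074
\bibitem{psv} Pagani, M., Selinger, P., Valiron, B.: Applying quantitative semantics to higher-order quantum computing. In: POPL 2014, pp. 647--658 (2014)
\bibitem{pprz} P\'echoux, R., Perdrix, S., Rennela, M., Zamdzhiev, V.: Quantum programming with inductive datatypes: causality and affine type theory. In: FoSSaCS 2020 (2020), arXiv:1910.09633
\bibitem{qpl} Selinger, P.: Towards a quantum programming language. Math. Struct. Comput. Sci. \textbf{14}(4), 527--586 (2004)
\bibitem{ta} Tsukada, T., Asada, K.: Enriched presheaf model of Quantum FPC. PACMPL \textbf{8}(POPL) (2024)
\bibitem{weaver} Weaver, N.: Quantum relations. Mem. Amer. Math. Soc. \textbf{215} (2012)
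\bibitem{cv} Yu, T., Barthe, G., Gao, M., Ying, M., Zhou, L.: Reasoning about continuous-variable quantum systems (2026), arXiv:2607.23137
\end{thebibliography}

\appendix

\section{Programs from Computable Families}\label{app:synthesis}

This appendix provides the programming tool used in the proof of
Theorem~\ref{thm:two}. We write $z=(z_1,\dots,z_k)$ for a tuple of complex
numbers of modulus one. Here and in the next appendix, we partition the positive
integers into the arithmetic progressions
\[ N_j=\{2^j(2m+1)\mid m\in\N\},\qquad j\in\N. \]

\begin{proposition}\label{prop:synthesis}
Suppose an algorithm outputs, for each $(s,t,i)$, a $2^{|t|}\times2^{|s|}$
matrix $Y_{sti}$ of integer polynomials and an integer polynomial $q_{sti}$, all
in $k+1$ variables. There is a program $\PP_z:A\to B$, with Clifford+$T$ gates
and the gates $\Ph(z_j^{\pm1})$, whose text is otherwise independent of $z$ and
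which has the following property. Whenever all $q_{sti}(\zeta,z)$ are nonzero
and the matrices $L_{sti}=Y_{sti}(\zeta,z)/q_{sti}(\zeta,z)$ sum to a morphism
$f$, we have $\lrb{\PP_z}=f$.
\end{proposition}

The program applies small multiples of the matrices $L_{sti}$ in turn, keeping
the quantum state after each failure. It cannot compare numbers that depend on
$z$, so it cannot check how much weight remains. Instead, each attempt is scaled
by a determinant, which makes the weights converge to the right values.

\subsection{Encodings}\label{app:encodings}

A \emph{circuit} is a formal word in the gates of
Proposition~\ref{prop:synthesis}, applied to specified wires. For $m\le N$, let
$E_m:\HH_m\to\HH_N$ append $N-m$ qubits in state $\ket0$. An \emph{encoding} of
$X:\HH_m\to\HH_n$ is a circuit $U$ on $N\ge m,n$ wires such that
\[ X=E_n^\dagger UE_m. \]
In particular $\|X\|\le1$. Scalars and vectors are included, since
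$\HH_0=\mathbb C$. The \emph{defect} of the encoding is
\[ X^\perp=(1-E_nE_n^\dagger)UE_m:\HH_m\to\HH_N,
\qquad\text{so that}\qquad (X^\perp)^\dagger X^\perp=1-X^\dagger X. \]
All constructions below act on formal circuits and are valid for every $z$.

\begin{lemma}\label{lem:encodings}
Identities, zero maps, basis vectors and the scalars $-1,\zeta,z_j$ have
encodings. From encodings of $X$ and $Y$ one can compute encodings of
$X^\dagger$, $X\otimes Y$ and $X^\perp$, and also of $XY$ and $\frac12(X+Y)$ when
these are defined.
\end{lemma}
\begin{proof}
Every unitary with entries in $\mathbb Z[1/\sqrt2,\ii]$ is realised by a
Clifford+$T$ circuit, using ancillas that start and end in
$\ket0$~\cite{gs}. This gives swaps, NOT gates with any number of controls, and
controlled Clifford+$T$ gates. A controlled $\Ph(z_j^{\pm1})$ is obtained by
computing the conjunction of the two wires into an ancilla, applying the gate
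there, and uncomputing. So we can compute the controlled version of any circuit,
as well as its inverse. The ancillas count as extra wires of an encoding.

Let $U$ and $U'$ encode $X$ and $Y$. Then $U^{-1}$ encodes $X^\dagger$. Placing
the circuits side by side and permuting wires encodes $X\otimes Y$. For $XY$,
run $U'$, and then run $U$ on the output wires of $Y$ together with fresh wires.
For $\frac12(X+Y)$, pad the circuits to equal width and add a control wire.
Apply $H$ to it, apply $U$ or $U'$ according to its value, and apply $H$ again.

The projection $1-E_nE_n^\dagger$ is encoded by flipping a fresh wire exactly
when the last $N-n$ wires are all zero. Hence $X^\perp$ is a product of encoded
maps. Finally, basis vectors are encoded by NOT gates, and we have
$0=\bra0 1\rangle$, $\zeta=\bra1T\ket1$, $-1=\zeta^4$ and
$z_j=\bra1\Ph(z_j)\ket1$.
\qed\end{proof}

\begin{lemma}\label{lem:polynomials}
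Let $Y$ be a $2^n\times2^m$ matrix of integer polynomials in $l$ variables. One
can compute a number $c_0$, depending only on $Y$, with the following property.
From $c\ge c_0$ and encodings of scalars $a_1,\dots,a_l$, one can compute an
encoding of $2^{-c}Y(a_1,\dots,a_l)$.
\end{lemma}
\begin{proof}
Write $Y$ as a sum of at most $2^{c_0}$ terms, each a matrix unit multiplied by
a sign and a monomial. Repetitions are allowed. Each term has an encoding by
Lemma~\ref{lem:encodings}. Pad the sum with zeros to $2^c$ terms and average
along a binary tree.
\qed\end{proof}

\subsection{Executing a Sequence of Encodings}

\begin{lemma}\label{lem:execution}
Suppose an algorithm outputs, for each $s\in\Sh(A)$ and $n\ge1$, a shape
$t_n\in\Sh(B)$ and an encoding of a map $X_n$ with codomain
$\HH_{|t_n|}\otimes\HH_{g_n}$. Suppose that $X_1$ has domain $\HH_{|s|}$, and
that the domain of $X_{n+1}$ is the codomain of $X_n^\perp$. Then there is a
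program $\PP_z$ as in Proposition~\ref{prop:synthesis} with
\[ \lrb{\PP_z}_{st}=\sum_{n\,:\,t_n=t}\tr_{g_n}\circ
\Ad\bigl(X_nX_{n-1}^\perp\cdots X_1^\perp\bigr), \]
where $\tr_{g_n}$ traces out the last $g_n$ qubits.
\end{lemma}
\begin{proof}
QPL simulates counter machines on $\Nat$, so it can run the algorithm. It can
convert between numbers and lists of bits by recursion. A procedure that only
calls itself has any desired type, and we use it in cases that never arise.

A depth-first traversal splits a value of type $A$ into the list of its qubits
and the list of its left/right choices, which determines its shape. Only
finitely many closed types $A_1,\dots,A_l$ are reachable from $A$ by taking
components and unfolding. The traversal is therefore a single recursive
procedure on $A_1+\dots+A_l$, and needs no mutual recursion. In the same way, a
single procedure assembles a value of type $B$ from two such lists. Recursive
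procedures can also remove and reinsert a given entry of a list of qubits. With
a case distinction over the finitely many gates, a program can thus apply a
circuit, given by its code, to such a list.

The program splits its input and performs rounds $n=1,2,\dots$ on the list of
qubits. In round $n$ it computes the encoding of $X_n$, which has $N$ wires,
say. It pads the list to length $N$ with new qubits and applies the circuit. It
then flips a fresh qubit exactly when the last $N-|t_n|-g_n$ wires are all zero,
and measures that qubit. On outcome $1$, it discards all but the first $|t_n|$
wires and returns them in shape $t_n$. On outcome $0$, it starts the next round
with all $N$ wires. The two outcomes act as $\tr_{g_n}\circ\Ad(X_n)$ and
$\Ad(X_n^\perp)$, so Corollary~\ref{cor:runs} gives the formula.
\qed\end{proof}

\subsection{Proof of Proposition~\ref{prop:synthesis}}

If $B$ has no shapes, a divergent program will do. Otherwise fix $s$, and let
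$d=2^{|s|}$. Everything below is computable uniformly in $s$. List the pairs
$(t,i)$ in a computable sequence indexed by $j\in\N$, and write $\tau_j$ and
$L_j$ for the corresponding shape and matrix. Since $f$ is a morphism,
\begin{equation}\label{eq:subunital}
\sum_jL_j^\dagger L_j\le1.
\end{equation}

Apply Lemma~\ref{lem:polynomials} to the numerator and the denominator of $L_j$,
with the same $c$. This gives encodings of a scalar $\mu_j\ne0$ and of
$\mu_jL_j$. Apply the lemma also to the adjugate and the determinant of a
generic $d\times d$ matrix. The entries of an encoded matrix are encoded
scalars. So there is a constant $\gamma\in(0,\frac12]$, \emph{depending only on
$d$}, such that from an encoding of any $d\times d$ matrix $R$ we can compute
encodings of $\gamma\,\adj R$ and $\gamma\det R$.

\paragraph{The construction.}
We define encoded maps $F_n$ and encoded vectors $v_{j,n}$. Initially $F_1$ is
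the identity of $\HH_{|s|}$ and every $v_{j,1}$ is the scalar $1$. For
$n\in N_j$, put $t_n=\tau_j$ and
\begin{align*}
R_n&=F_n^\dagger F_n, &
X_n&=\bigl((\mu_jL_j)(\gamma\,\adj R_n)F_n^\dagger\bigr)\otimes v_{j,n}, &
F_{n+1}&=X_n^\perp F_n,\\
\kappa_n&=\mu_j\gamma\det R_n, &
v_{j,n+1}&=v_{j,n}\otimes\kappa_n^\perp.
\end{align*}
For $l\ne j$, put $v_{l,n+1}=v_{l,n}$. Let $\PP_z$ be the program that
Lemma~\ref{lem:execution} provides for the sequence $X_n$.

Write $r_{j,n}=\|v_{j,n}\|^2$ and $\delta_n=\det R_n$. Since
$(\adj R_n)R_n=\delta_n\cdot1$, for $n\in N_j$ we have
\[ X_nF_n=\kappa_nL_j\otimes v_{j,n}
\qquad\text{and}\qquad r_{j,n+1}=(1-|\kappa_n|^2)\,r_{j,n}. \]
Round $n$ therefore contributes $(r_{j,n}-r_{j,n+1})\Ad(L_j)$ to the block
$(s,\tau_j)$. These contributions telescope. As $r_{j,1}=1$, it remains to show
that $r_{j,n}\to0$ for every $j$.

\paragraph{Convergence.}
We have $R_{n+1}=R_n-(X_nF_n)^\dagger(X_nF_n)$, and so by induction
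\begin{equation}\label{eq:residual}
R_n=1-\sum_j(1-r_{j,n})L_j^\dagger L_j.
\end{equation}
Also $0\le R_{n+1}\le R_n\le1$, so $\delta_n$ is a non-increasing sequence in
$[0,1]$.

Suppose that $\sum_n\delta_n^2<\infty$. Then
$\varepsilon=\prod_n(1-\delta_n^2/4)$ is positive. Since
$|\kappa_n|\le\delta_n/2$, we have $r_{j,n}\ge\varepsilon$ for all $j$ and $n$.
By~\eqref{eq:subunital} and~\eqref{eq:residual}, it follows that
$R_n\ge\varepsilon\cdot1$. Thus $\delta_n\ge\varepsilon^d$ for all $n$, which
contradicts the supposition.

Hence $\sum_n\delta_n^2$ diverges. Its terms are non-increasing, so it also
diverges along each arithmetic progression $N_j$. Therefore
\[ \sum_{n\in N_j}|\kappa_n|^2=\gamma^2|\mu_j|^2\sum_{n\in N_j}\delta_n^2=\infty, \]
and $r_{j,n}\to0$, as required. \qed

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

\subsection{Proof Strategy}

We first write every map with the given support as a combination of one fixed
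computable family, with strictly positive real weights
(Lemma~\ref{lem:weights}). We then exhibit one fixed sequence of series in two
variables that takes every sequence of positive reals as a value
(Lemma~\ref{lem:universal}). Its terms are squared moduli of polynomials in two
phases, so Proposition~\ref{prop:synthesis} turns it into a program.

\subsection{Positive Weights}

\begin{lemma}\label{lem:weights}
Let $\Phi:\mathcal M_m\to\mathcal M_n$ be completely positive, and let
$(L_j)_{j\in\N}$ be a dense sequence in $\supp\,\Phi$. Then
$\Phi=\sum_jw_j\Ad(L_j)$ for some reals $w_j>0$.
\end{lemma}
\begin{proof}
Let $S=\supp\,\Phi$. The case $S=0$ is trivial. Otherwise, work in the real
vector space of self-adjoint operators on $S$, where $J(\Phi)$ is positive
definite. Let $D$ be the convex cone of finite nonnegative combinations of the
operators $\ket{L_j}\bra{L_j}$. Its closure contains all positive operators. A
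convex set in finite dimensions contains the interior of its closure, so $D$
contains all positive definite operators.

Choose $\varepsilon_j>0$ so small that
$\sum_j\varepsilon_j\ket{L_j}\bra{L_j}\le\frac12J(\Phi)$. Subtracting this sum
from $J(\Phi)$ leaves a positive definite operator, which therefore lies in $D$.
Add its coefficients to the $\varepsilon_j$.
\qed\end{proof}

\subsection{A Universal Series}

Let $\sigma(x)=\sin^2(\pi x)$. This function has period $1$, vanishes exactly on
$\mathbb Z$, is $\pi$-Lipschitz, and maps $[0,\frac12]$ onto $[0,1]$. Define
functions with values in $[0,\infty]$ by
\[ G_j(\alpha)=\sum_{n\in N_j}\sigma(2^{n^2}\alpha),\qquad
W_j(\alpha,\beta)=\sum_{n\in N_j}\sigma(2^j\beta)\,\sigma(2^{n^2}\alpha). \]
If $\alpha$ is a dyadic rational, only finitely many of the numbers
$\sigma(2^{n^2}\alpha)$ are nonzero. In that case every $G_j(\alpha)$ is finite,
and all but finitely many vanish.

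\begin{lemma}\label{lem:raise}
Let $\alpha$ be dyadic, $j\in\N$, $\Delta\ge0$ and $\varepsilon>0$. There is a
dyadic $\alpha'$ with $|\alpha'-\alpha|<\varepsilon$ such that
\[ |G_j(\alpha')-G_j(\alpha)-\Delta|<\varepsilon
\qquad\text{and}\qquad
|G_l(\alpha')-G_l(\alpha)|<\varepsilon\ \text{ for all }l\ne j. \]
\end{lemma}
\begin{proof}
By splitting $\Delta$ and $\varepsilon$ into finitely many equal parts and
iterating, we may assume that $\Delta\le1$. Take $n\in N_j$ so large that
$2^{n^2}\alpha$ is an integer. Choose an integer multiple $x\in[0,\frac12]$ of
$2^{-2n-1}$ with $|\sigma(x)-\Delta|\le\pi2^{-2n-1}$, and let
$\alpha'=\alpha+2^{-n^2}x$.

Compare $\sigma(2^{m^2}\alpha')$ with $\sigma(2^{m^2}\alpha)$. For $m>n$ both
vanish, since $m^2-n^2\ge2n+1$. For $m=n$ they are $\sigma(x)$ and $0$. For
$m<n$ they differ by at most $\pi2^{m^2-n^2}x\le\pi4^{-n}$. All the errors in
the statement are thus at most $\pi n4^{-n}$, which tends to zero as $n$ grows.
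\qed\end{proof}

\begin{lemma}\label{lem:universal}
For every sequence of reals $w_j>0$, there are $\alpha,\beta\in\mathbb R$ such
that $W_j(\alpha,\beta)=w_j$ for all $j\in\N$.
\end{lemma}
\begin{proof}
Call a point $(\alpha,\beta)$ \emph{good} if both coordinates are dyadic and
$W_j(\alpha,\beta)<w_j$ for all $j$. The origin is good. Let $Z$ be the closure
of the set of good points, a nonempty complete metric space. Each $W_j$ is lower
semicontinuous. Hence $W_j\le w_j$ on $Z$, and the sets
\[ O_{j,\eta}=\{(\alpha,\beta)\in Z\mid W_j(\alpha,\beta)>w_j-\eta\} \]
are open in $Z$. We show that they are dense for all $j$ and all rational
$\eta>0$. Baire's theorem then gives a point in all of them, which proves the
lemma.

Let $(\alpha,\beta)$ be good. We reach a good point of $O_{j,\eta}$ by two
arbitrarily small moves. During each move, the coordinate that stays fixed makes
all but finitely many of the $W_l$ vanish.

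First we move $\beta$. Since $\alpha$ is dyadic, the functions
$W_l(\alpha,-)=G_l(\alpha)\,\sigma(2^l\,{-})$ are continuous, and all but
finitely many are identically zero. So $(\alpha,\beta')$ is good for every
dyadic $\beta'$ close enough to $\beta$. Choose such a $\beta'$ with
$2^j\beta'\notin\mathbb Z$.

Next we move $\alpha$. Put $b_l=\sigma(2^l\beta')$. Then $b_j>0$, and all but
finitely many $b_l$ vanish. Since $b_jG_j(\alpha)<w_j$, there is $\Delta>0$ with
\[ w_j-\eta<b_j\,(G_j(\alpha)+\Delta)<w_j. \]
Take $\alpha'$ from Lemma~\ref{lem:raise}. If $\varepsilon$ is small enough,
then $w_j-\eta<b_jG_j(\alpha')<w_j$, and $b_lG_l(\alpha')<w_l$ for the finitely
many $l\ne j$ with $b_l\ne0$. Thus $(\alpha',\beta')$ is good and lies in
$O_{j,\eta}$.
\qed\end{proof}

\subsection{The Proof}

For each $s,t$, let $(L'_{stj})_{j\in\N}$ list all finite linear combinations of
the matrices $L_{sti}$ with coefficients in $\Q(\ii)$. This is again a
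computable family over $\Q(\zeta,z)$. Fix a computable injection
$(s,t,j)\mapsto\langle s,t,j\rangle\in\N$. Put $u=e^{2\pi\ii\alpha}$ and
$u'=e^{2\pi\ii\beta}$. For each $s,t$, consider the matrices
\begin{equation}\label{eq:family}
\tfrac14\bigl(1-u^{2^{n^2}}\bigr)\bigl(1-u'^{\,2^{l}}\bigr)\,L'_{stj},
\qquad j\in\N,\quad l=\langle s,t,j\rangle,\quad n\in N_l.
\end{equation}
They are computable quotients of integer polynomials in $\zeta,z,u,u'$, and
their denominators do not involve $u$ or $u'$. Let $\PP_{\alpha,\beta}$ be the
program that Proposition~\ref{prop:synthesis} gives for them, with the tuple of
phases $(z,u,u')$. It satisfies (1).

Now let $f$ be spanned by $L$. The sequence $(L'_{stj})_j$ is dense in
$\supp\,f_{st}$. By Lemma~\ref{lem:weights}, there are positive weights with
\[ f_{st}=\sum_jw_{\langle s,t,j\rangle}\,\Ad(L'_{stj}). \]
Put $w_l=1$ for the unused indices $l$, and take $\alpha,\beta$ from
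Lemma~\ref{lem:universal}. Since $|1-e^{2\pi\ii x}|^2=4\sigma(x)$, the squared
moduli of the scalars in~\eqref{eq:family} sum over $n\in N_l$ to
$W_l(\alpha,\beta)=w_l$. So the family~\eqref{eq:family} sums to $f$, and
$\lrb{\PP_{\alpha,\beta}}=f$. \qed

\section{Proof of Theorem~\ref{thm:optimal}}\label{app:optimal}

\paragraph{The morphism.}
Let $\mathcal S$ be the set of computable sequences $h=(h_n)$ of polynomials in
$K_0[x,y]$ such that $p_n(x)=h_n(x,0)$ is never the zero polynomial. This set is
countable.

For each $h\in\mathcal S$, choose positive reals $\delta_n\to0$ such that
$\delta_n+\delta_{n+1}$ is smaller than the distance between any two distinct
roots of $p_np_{n+1}$. By compactness of the unit disc, there are
$\eta_n(h)>0$ with the following property:
\begin{equation}\label{eq:root}
\begin{gathered}
\text{if } |x|\le1,\ |y|\le\eta_n(h)\text{ and }h_n(x,y)=0,\\
\text{then $p_n$ has a root within $\delta_n$ of $x$.}
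\end{gathered}
\end{equation}
Enumerate $\mathcal S$ as $h^0,h^1,\dots$ and put
\[ w_n=\min\{1,\eta_n(h^0),\dots,\eta_n(h^n)\}^2. \]
Let $f\in\CC(\lrb\Nat,\lrb I)$ have the scalar $w_n$ as its block at input $n$.
It is faithful.

\paragraph{The lower bound.}
Suppose a program denotes $f$ and its gate entries generate an extension $K$ of
$K_0$ of transcendence degree at most one. By adjoining an element if necessary,
we may assume that the degree is exactly one. Choose $\theta\in K$
transcendental over $K_0$ with $|\theta|\le1$.

By Corollary~\ref{cor:runs}, $w_n=\sum_i|L_{ni}|^2$ for a computable family of
elements of $K$. Let $y_n$ be the first nonzero $L_{ni}$. The zero test makes
this sequence computable, and $|y_n|^2\le w_n$. Since $y_n$ is nonzero and
algebraic over $K_0(\theta)$, there is $h_n\in K_0[x,y]$ with
\[ h_n(\theta,y_n)=0\qquad\text{and}\qquad h_n(\theta,0)\ne0. \]
We can find one by exhaustive search, again using the zero test. The resulting
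sequence $h$ belongs to $\mathcal S$, so $|y_n|\le\eta_n(h)$ for all large $n$.

By~\eqref{eq:root}, for large $n$ there is a root $\xi_n$ of $p_n$ with
$|\theta-\xi_n|\le\delta_n$. Then
$|\xi_n-\xi_{n+1}|\le\delta_n+\delta_{n+1}$, which forces $\xi_n=\xi_{n+1}$. The
sequence $\xi_n$ is thus eventually constant, and it converges to $\theta$.
Hence $\theta$ is a root of some $p_n$, contradicting its transcendence over
$K_0$. \qed

\section{Proof of Theorem~\ref{thm:slow}}\label{app:slow}

Up to the choice of the gates, there are countably many programs $\Nat\to\bit$.
Fix one of them. Its gates are described by a point $\theta$ in a bounded subset
$\Theta$ of some $\mathbb R^k$. Let $p_{m,n}(\theta)$ be the probability that it
returns true within $n$ steps on input $m$.

The density matrices on all branches after a given number of steps form one
state, provided we keep terminal branches unchanged. A reduction step acts on
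this state as a trace-preserving completely positive map. Replacing each gate
$U$ by $U'$ changes the result of one step by at most $2\max\|U-U'\|$ in trace
norm. By telescoping, $p_{m,n}$ is $Cn$-Lipschitz on $\Theta$, with $C$
independent of $m$ and $n$.

Fix a rational $a>0$, an integer $b$, and a finite set $D$ of inputs with
$a|D|>(1+a)k$. Suppose that for some $\theta$ the program denotes $c_w$, and
that on every input in $D$ it is still running after $n$ steps with probability
at most $bn^{-a}$, for all $n\ge1$. By Theorem~\ref{thm:pprz},
\[ |w_m-p_{m,n}(\theta)|\le bn^{-a}\qquad\text{for all }m\in D\text{ and }n\ge1. \]
For each $n$, the set $\Theta$ has an $n^{-1-a}$-net of size $O(n^{(1+a)k})$. So
$(w_m)_{m\in D}$ lies in a union of that many cubes of side $O(n^{-a})$, which
do not depend on $w$. Their total volume is $O(n^{(1+a)k-a|D|})$, and this tends
to zero. The sequences $w$ in question therefore form a null set.

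Take the union of these null sets over all program texts and all $a$, $b$ and
$D$. For $w$ outside the union, no program denoting $c_w$ has the rate
$O(n^{-a})$ on infinitely many inputs, for any $a>0$. The last assertion follows
because, by Markov's inequality, finite expected running time implies the rate
$O(n^{-1})$. \qed

\end{document}
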